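\documentclass[a4paper, oneside, 10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lem]{Example}
\newtheorem{setup}{Setup}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\newcommand{\K}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Coxeter transformations not conjugate to their inverses]{Coxeter transformations of Gorenstein algebras need not be conjugate to their inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
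We construct finite-dimensional Gorenstein algebras whose Coxeter transformation is not conjugate to its inverse, even over the complex numbers. This answers a recent question. More precisely, the Coxeter polynomial of a positively graded Gorenstein algebra is palindromic up to sign, and we show that this is the only restriction on the Jordan blocks at any given finite set of eigenvalues different from $\pm1$. We also show that conjugacy over the integers fails for a hereditary algebra with three simple modules, and that a triangulated category with a Serre functor can have Coxeter polynomial $t^3+t-1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Background}
A finite-dimensional algebra $\Lambda$ is \emph{Gorenstein} if it has finite injective dimension over itself on both sides. By a theorem of Happel \cite{Hap91}, the category $\per\Lambda$ of perfect complexes then has Auslander--Reiten triangles. The Auslander--Reiten translation induces an automorphism $\Phi_\Lambda$ of the Grothendieck group of $\per\Lambda$, called the \emph{Coxeter transformation}. Its characteristic polynomial is the \emph{Coxeter polynomial}. In the same way one defines $\Phi_{\mathcal D}$ for a triangulated category $\mathcal D$ which has a Serre functor and whose Grothendieck group is free of finite rank.

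If the Cartan matrix $C$ of $\Lambda$ is nonsingular, for instance if $\Lambda$ has finite global dimension, then $\Phi_\Lambda=-C^{-1}C^T$, and so $C\Phi_\Lambda^{-1}C^{-1}=\Phi_\Lambda^T$. Hence $\Phi_\Lambda$ is conjugate to its inverse over $\QQ$. The resulting symmetry of the Coxeter polynomial is basic to the spectral theory of algebras, see \cite{LP08}. When $C$ is singular, the argument only applies to the quotient of the Grothendieck group by the kernel of $C$.

Coxeter transformations in this generality are studied in the recent article \cite{CPG26}. There the spectral radii of $\Phi_\Lambda$ and $\Phi_\Lambda^{-1}$ are shown to agree for a large class of Gorenstein algebras, and the following problem is recorded as open.

\begin{question}\label{q:conjugate}
Is the Coxeter transformation always conjugate to its inverse?
\end{question}

\subsubsection*{Main results}
We show that the answer is negative, whether conjugacy is taken over $\ZZ$, $\QQ$ or $\CC$. Our main result is a realisation theorem, valid over every field. We call $\Lambda$ \emph{positively graded} if $\Lambda=\bigoplus_{i\geq0}\Lambda_i$ with $\Lambda_0$ a product of copies of the ground field.

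\begin{thm}[Theorem \ref{thm:realisation}]\label{thm:A}
Let $g$ be a square rational matrix whose characteristic polynomial has integer coefficients, is palindromic, and does not vanish at $\pm1$. Then there is a connected positively graded Gorenstein algebra $\Lambda$ such that $\Phi_\Lambda$ is conjugate over $\QQ$ to $g\oplus h$, where $h$ has no eigenvalue in common with $g$.
\end{thm}

No assumption is made on the Jordan blocks of $g$. On the other hand, the symmetry of the characteristic polynomial cannot be dropped.

\begin{thm}[Proposition \ref{prop:graded}]\label{thm:B}
If $\Lambda$ is a positively graded Gorenstein algebra, then $\Phi_\Lambda$ and $\Phi_\Lambda^{-1}$ have the same characteristic polynomial.
\end{thm}

Two small examples treat Question \ref{q:conjugate} for algebras of finite global dimension and for general triangulated categories.

\begin{thm}[Propositions \ref{prop:hereditary} and \ref{prop:category}]\label{thm:C}
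\leavevmode
\begin{enumerate}[(a)]
\item There is a hereditary algebra $\Lambda$ with three simple modules such that $\Phi_\Lambda$ and $\Phi_\Lambda^{-1}$ are not conjugate over $\ZZ$.
\item There is a Hom-finite triangulated category $\mathcal D$ with a Serre functor and Grothendieck group $\ZZ^3$ whose Coxeter polynomial is $t^3+t-1$. In particular, $\Phi_{\mathcal D}$ and $\Phi_{\mathcal D}^{-1}$ have different spectral radii.
\end{enumerate}
\end{thm}

It is also asked in \cite{CPG26} whether the Coxeter polynomial of a finite-dimensional Gorenstein algebra is always palindromic or antipalindromic. Theorem \ref{thm:B} gives a positive answer for positively graded algebras, and Theorem \ref{thm:C}(b) shows that Serre duality alone does not suffice. We do not settle this second question for algebras without a grading.

The algebras in Theorem \ref{thm:A} are triangular matrix algebras built from selfinjective algebras and bimodules which are projective on both sides. Algebras of this kind are used by Geiss, Leclerc and Schr\"oer \cite{GLS17} to realise symmetrizable Cartan matrices, see also \cite{Kul17}. We take selfinjective algebras with singular Cartan matrices. A functor between them can act nontrivially on the kernels of the Cartan matrices while its adjoint acts by zero, and this is the source of the asymmetry.

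\subsubsection*{Applications}
By Theorem \ref{thm:B}, the numbers $\lambda$ and $\lambda^{-1}$ have the same algebraic multiplicity as eigenvalues of $\Phi_\Lambda$ when $\Lambda$ is positively graded. If they are Galois conjugate, then they have the same Jordan blocks, because $\Phi_\Lambda$ is rational. In every other case the blocks are unrelated.

\begin{thm}[Corollary \ref{cor:jordan}]\label{thm:D}
Let $\lambda$ be an algebraic unit which is not Galois conjugate to $\lambda^{-1}$, and let $\alpha$ and $\beta$ be partitions of the same positive integer. Then there is a connected positively graded Gorenstein algebra $\Lambda$ such that the Jordan blocks of $\Phi_\Lambda$ have sizes $\alpha$ at $\lambda$ and sizes $\beta$ at $\lambda^{-1}$. If $\alpha\neq\beta$, then $\Phi_\Lambda$ is conjugate over $\CC$ neither to $\Phi_\Lambda^{-1}$ nor to $\Phi_{\Lambda^{\mathrm{op}}}$.
\end{thm}

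\subsubsection*{Outline of the paper}
Section \ref{sec:background} fixes notation and contains the proof of Theorem \ref{thm:B}. In Section \ref{sec:triangular} we compute the Coxeter transformations of certain triangular matrix algebras. In Section \ref{sec:transvections} we factor the matrices of Theorem \ref{thm:A} into transvections, and in Section \ref{sec:main} we turn such a factorisation into an algebra. Section \ref{sec:examples} contains the examples of Theorem \ref{thm:C}.

\section{Background}\label{sec:background}

\subsection{Conventions and notation}
Let $\K$ be any field and $D=\Hom_\K(-,\K)$. Algebras are $\K$-algebras, and they are finite-dimensional except in Setup \ref{setup:triangular} and Section \ref{subsec:category}. Modules are right modules, and matrices act on column vectors. A polynomial $f$ of degree $n$ is \emph{palindromic} if $t^nf(t^{-1})=f(t)$ and \emph{antipalindromic} if $t^nf(t^{-1})=-f(t)$.

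We write $K(\Lambda)$ for the Grothendieck group of $\per\Lambda$. It is free on the classes of the indecomposable projective modules. The Nakayama functor is $\nu_\Lambda=D\RHom_\Lambda(-,\Lambda)$. For a perfect complex $X$ and any complex $Y$ there is a natural isomorphism
\begin{equation}\label{eq:serre}
D\Hom(X,Y)\simeq\Hom(Y,\nu_\Lambda X),
\end{equation}
with morphisms taken in the derived category. If $\Lambda$ is Gorenstein, then $\nu_\Lambda$ is a Serre functor of $\per\Lambda$ and the Auslander--Reiten translation is $\nu_\Lambda[-1]$, see \cite{Hap91,RV02}. Writing $[\nu_\Lambda]$ for the induced automorphism of $K(\Lambda)$, we have $\Phi_\Lambda=-[\nu_\Lambda]$.

\subsection{Graded algebras}
The graded Cartan matrix of a positively graded algebra is nonsingular even when the ordinary one is singular. Its use in comparing projective resolutions with graded dimensions goes back to Wilson \cite{Wil83}.

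\begin{prop}\label{prop:graded}
Let $\Lambda$ be a positively graded Gorenstein algebra. Then $\Phi_\Lambda$ and $\Phi_\Lambda^{-1}$ have the same characteristic polynomial. Equivalently, the Coxeter polynomial is palindromic or antipalindromic.
\end{prop}

\begin{proof}
Let $e_1,\dots,e_n$ be the primitive idempotents of $\Lambda_0$, and let $C(q)$ be the matrix with entries
\[
C(q)_{ij}=\sum_{d\geq0}\dim_\K(e_j\Lambda_de_i)\,q^d.
\]
Since $C(0)$ is the identity, $C(q)$ is invertible over $\QQ(q)$. The $j$-th column of $C(q)$ is the graded dimension vector of $e_j\Lambda$, and the $j$-th column of $C(q^{-1})^T$ is that of $D(\Lambda e_j)$. Each $D(\Lambda e_j)$ has a finite graded projective resolution. Hence there is a matrix $N(q)$ over $\ZZ[q^{\pm1}]$ with
\[
C(q)N(q)=C(q^{-1})^T\quad\text{and}\quad N(1)=[\nu_\Lambda].
\]
It follows that
\[
\bigl(N(q^{-1})^{-1}\bigr)^T=C(q^{-1})^TC(q)^{-1}=C(q)N(q)C(q)^{-1}.
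\]
Thus $N(q)$ and $N(q^{-1})^{-1}$ have the same characteristic polynomial. As $N(1)$ is invertible, we may set $q=1$ in this equality.
\end{proof}

\section{Triangular matrix algebras}\label{sec:triangular}

\subsection{Setup}

\begin{setup}\label{setup:triangular}
Let $R=R_1\times\dots\times R_m$ be a product of algebras. For $i<j$ let $M_{ij}$ be an $R_i$-$R_j$-bimodule which is finitely generated and projective on each side. We set $M=\bigoplus_{i<j}M_{ij}$ and let $\Lambda=R\oplus M$ be the algebra in which $M$ is an ideal with $M^2=0$. We view $R$-modules as $\Lambda$-modules through the projection $\Lambda\to R$.
\end{setup}

For an $R$-module $X$ we set $P(X)=X\otimes_R\Lambda$ and $I(X)=\Hom_R(\Lambda,X)$. There are exact sequences of $\Lambda$-modules
\begin{gather}
0\longrightarrow X\otimes_RM\longrightarrow P(X)\longrightarrow X\longrightarrow0,\label{eq:P}\\
0\longrightarrow X\longrightarrow I(X)\longrightarrow\Hom_R(M,X)\longrightarrow0.\label{eq:I}
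\end{gather}
If $X$ is an $R_i$-module, then $X\otimes_RM$ is a module over $\prod_{j>i}R_j$, and $\Hom_R(M,X)$ is a module over $\prod_{j<i}R_j$.

Assume now that $R$ is finite-dimensional and selfinjective. The functor $-\otimes_RM$ preserves projective modules because $M$ is projective on the right. The functor $\Hom_R(M,-)$ preserves injective modules because $M$ is projective on the left. Hence these functors induce endomorphisms $F$ and $G$ of $K(R)$, respectively, and both are nilpotent.

\begin{prop}\label{prop:formula}
In Setup \ref{setup:triangular}, assume that $R$ is finite-dimensional and selfinjective. Then $\Lambda$ is Gorenstein, and there is an isomorphism $K(R)\simeq K(\Lambda)$ under which
\[
[\nu_\Lambda]=(1+G)\,[\nu_R]\,(1+F)^{-1}.
\]
\end{prop}

\begin{proof}
Let $X$ be a finitely generated projective $R_i$-module. Then $P(X)$ is a projective $\Lambda$-module and $I(X)$ is an injective $\Lambda$-module. By \eqref{eq:P} and descending induction on $i$, the $\Lambda$-module $X$ has finite projective dimension. By \eqref{eq:I} and ascending induction on $i$, it has finite injective dimension. The same sequences now show that $\Lambda=P(R)$ has finite injective dimension and that $D\Lambda=I(DR)$ has finite projective dimension. So $\Lambda$ is Gorenstein.

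Viewing projective $R$-modules as $\Lambda$-modules gives a homomorphism $\iota\colon K(R)\to K(\Lambda)$ with
\[
[P(X)]=\iota(1+F)[X]\quad\text{and}\quad[I(X)]=\iota(1+G)[X].
\]
The functor $P$ induces a bijection between the indecomposable projective modules of $R$ and of $\Lambda$, and $1+F$ is invertible. Hence $\iota$ is an isomorphism. For an idempotent $e\in R$ we have
\[
\nu_\Lambda P(eR)=D(\Lambda e)\simeq\Hom_R(\Lambda,D(Re))=I(\nu_R(eR)).
\]
Therefore $[\nu_\Lambda]\iota(1+F)=\iota(1+G)[\nu_R]$.
\end{proof}

\subsection{A tower of selfinjective algebras}
For $\ell\geq1$ let
\[
E_\ell=\K[x_1,\dots,x_{2\ell}]/(x_1^2,\dots,x_{2\ell}^2),
\]
graded by total degree, and define
\[
A_\ell=\begin{bmatrix}E_\ell^{\mathrm{even}}&E_\ell^{\mathrm{odd}}\\ E_\ell^{\mathrm{odd}}&E_\ell^{\mathrm{even}}\end{bmatrix}.
\]
These algebras are positively graded and form a tower $A_1\subset A_2\subset\cdots$. An $A_\ell$-module is the same as a $\ZZ/2$-graded $E_\ell$-module. There are two indecomposable projective modules $P^+$ and $P^-$, namely $E_\ell$ with its generator in even and in odd degree. They are exchanged by the automorphism $\pi$ of $A_\ell$ which swaps the two rows and the two columns.

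The algebra $E_\ell$ is a local Frobenius algebra whose socle lies in even degree. Hence $A_\ell$ is selfinjective and $\nu P^\pm\simeq P^\pm$. In $K(A_\ell)\otimes\QQ$ we use the basis
\[
\delta=[P^+]-[P^-],\qquad\sigma=[P^+]+[P^-].
\]
Note that $\delta$ spans the kernel of the Cartan matrix.

\begin{lem}\label{lem:bimodules}
Let $\ell,\ell'\geq1$, and let $c,n$ be integers with $n\geq|c|$ and $n\equiv c\pmod2$. There is a graded $A_\ell$-$A_{\ell'}$-bimodule $B$, finitely generated and projective on each side, such that the maps $F_B$ and $G_B$ induced by $-\otimes_{A_\ell}B$ and $\Hom_{A_{\ell'}}(B,-)$ are as follows.
\[
\begin{array}{c|cc|cc}
 &F_B(\delta)&G_B(\delta)&F_B(\sigma)&G_B(\sigma)\\ \hline
\ell=\ell'&c\delta&c\delta&n\sigma&n\sigma\\
\ell<\ell'&c\delta&0&n\sigma&4^{\ell'-\ell}n\sigma\\
\ell>\ell'&0&c\delta&4^{\ell-\ell'}n\sigma&n\sigma
\end{array}
\]
\end{lem}

\begin{proof}
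Let $a<b$. Then $E_b$ is free over $E_a$ on the $4^{b-a}$ squarefree monomials in the additional variables, and exactly half of these have even degree. Hence $A_b$ is projective over $A_a$ on each side, and restriction sends both $[P^+]$ and $[P^-]$ to $\frac12 4^{b-a}\sigma$. So restriction sends $\delta$ to $0$ and $\sigma$ to $4^{b-a}\sigma$. Induction sends $P^\pm$ to $P^\pm$. So does coinduction, since $\Hom_{A_a}(A_b,D(A_ae))\simeq D(A_be)$ for every idempotent $e\in A_a$.

Let $B^+$ be $A_{\max(\ell,\ell')}$, viewed as an $A_\ell$-$A_{\ell'}$-bimodule. Its two functors are induction and restriction if $\ell<\ell'$, restriction and coinduction if $\ell>\ell'$, and identity functors if $\ell=\ell'$. This gives the table for $(c,n)=(1,1)$. Twisting the right action by $\pi$ gives a bimodule $B^-$ for $(c,n)=(-1,1)$. In general we take
\[
B=(B^+)^{(n+c)/2}\oplus(B^-)^{(n-c)/2}.\qedhere
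\]
\end{proof}

\section{Products of transvections}\label{sec:transvections}

\subsection{Block triangular matrices with symplectic diagonal}

\begin{setup}\label{setup:lattice}
Let $L=L_1\oplus\dots\oplus L_r$, where each $L_\ell$ is a free abelian group of finite rank with a unimodular alternating form $\omega_\ell$. We write $x_\ell$ for the component of $x\in L$ in $L_\ell$, and $L_{\geq\ell}=L_\ell\oplus\dots\oplus L_r$. Let $\mathcal G$ be the group of automorphisms of $L$ which, for every $\ell$, preserve $L_{\geq\ell}$ and induce an isometry of $\omega_\ell$ on $L_{\geq\ell}/L_{\geq\ell+1}=L_\ell$.
\end{setup}

The first step of the next proof is the known fact that a monic palindromic integer polynomial of even degree is the characteristic polynomial of an integer symplectic matrix \cite{Kir69}.

\begin{lem}\label{lem:lattice}
Let $g$ be a square rational matrix whose characteristic polynomial $f$ lies in $\ZZ[t]$, is palindromic, and does not vanish at $\pm1$. Then $g$ is conjugate over $\QQ$ to an element of a group $\mathcal G$ as in Setup \ref{setup:lattice}.
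\end{lem}

\begin{proof}
Let $h\in\ZZ[t]$ be monic and palindromic of degree $2d>0$. Write $h(t)=t^d\tilde h(t+t^{-1})$ with $\tilde h\in\ZZ[s]$ monic of degree $d$, and set $\mathcal O=\ZZ[s]/(\tilde h)$. Then
\[
\ZZ[t]/(h)\simeq\mathcal O[t]/(t^2-st+1)
\]
is a free $\mathcal O$-module with basis $1,t$, on which multiplication by $t$ has determinant $1$. Let $\tau\colon\mathcal O\to\ZZ$ take the coefficient of $s^{d-1}$ in the basis $1,s,\dots,s^{d-1}$. The pairing $(a,b)\mapsto\tau(ab)$ is unimodular, since its Gram matrix has ones on the antidiagonal and zeros above it. Hence $(x,y)\mapsto\tau(\det_{\mathcal O}(x,y))$ is a unimodular alternating form on $\ZZ[t]/(h)$ which is invariant under $t$.

Let $V\neq0$ be the $\QQ[t]$-module defined by $g$. We claim that $V$ has a submodule $\QQ[t]/(h)$ with $h$ as above. Choose a simple submodule $\QQ[t]/(p)$ with $p$ monic, and let $p^*$ be the monic polynomial whose roots are the inverses of the roots of $p$. Both $p$ and $p^*$ are irreducible factors of $f$, so they lie in $\ZZ[t]$. If $p=p^*$, take $h=p$. Otherwise $V$ also has a submodule $\QQ[t]/(p^*)$, and we take $h=pp^*$. In both cases the roots of $h$ split into pairs $\{\lambda,\lambda^{-1}\}$ with $\lambda\neq\pm1$, so $h$ is palindromic of even degree.

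The quotient by this submodule satisfies the hypothesis of the lemma. By induction, $V$ has a filtration $V=V_1\supset\dots\supset V_{r+1}=0$ such that each $V_\ell/V_{\ell+1}$ contains a full $g$-stable lattice $L_\ell$ with an invariant unimodular alternating form. Lift a basis of each $L_\ell$ to $V_\ell$. In the resulting basis, $g$ is block triangular with integer symplectic diagonal blocks. Dividing the lifted basis of $L_\ell$ by $a^\ell$, for every $\ell$, multiplies the block from $L_\ell$ to $L_{\ell'}$ by $a^{\ell'-\ell}$. For a suitable positive integer $a$ all blocks become integral.
\end{proof}

For $v\in L_{\geq\ell}$ we define $T_{\ell,v}\in\mathcal G$ by
\[
T_{\ell,v}(x)=x-\omega_\ell(v_\ell,x_\ell)\,v.
\]
It is important in the next lemma that no inverses are needed.

\begin{lem}\label{lem:generation}
Every element of $\mathcal G$ is a product of elements $T_{\ell,v}$.
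\end{lem}

\begin{proof}
Let $\mathcal S\subseteq\mathcal G$ be the monoid generated by the $T_{\ell,v}$. Let $u\in L_\ell$ be primitive and choose $u'\in L_\ell$ with $\omega_\ell(u,u')=1$. On the span of $u$ and $u'$, the product $T_{\ell,u}T_{\ell,u'}$ has trace $1$ and determinant $1$. It is the identity on the orthogonal complement of this span in $L_\ell$ and on the other summands of $L$. So it has order $6$, and $T_{\ell,u}^{-1}\in\mathcal S$. The symplectic group of $L_\ell$ is generated by the transvections along primitive vectors, see \cite[Chapter 6]{FM12}. Hence $\mathcal S$ contains all block diagonal elements of $\mathcal G$.

For $u$ as above and $w\in L_{\geq\ell+1}$ we have
\[
T_{\ell,u+w}T_{\ell,u}^{-1}(x)=x-\omega_\ell(u,x_\ell)\,w.
\]
Fix a basis of each $L_\ell$. Since $\omega_\ell$ is unimodular, every coordinate function on $L_\ell$ has the form $\omega_\ell(u,-)$ with $u$ primitive. Thus $\mathcal S$ contains every elementary matrix whose off-diagonal entry lies in a block from $L_\ell$ to $L_{\ell'}$ with $\ell<\ell'$. Each element of $\mathcal G$ with identity diagonal blocks is a product of such matrices. Therefore $\mathcal S=\mathcal G$.
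\end{proof}

\subsection{A product formula}
The following is a version for transvections of the classical formula for a product of reflections, see \cite{How82,Col89}.

\begin{lem}\label{lem:product}
Let $V$ be a finite-dimensional rational vector space, let $v_1,\dots,v_m\in V$, and let $f_1,\dots,f_m$ be linear forms on $V$ with $f_i(v_i)=0$. Set $T_i(x)=x-f_i(x)v_i$ and $T=T_m\cdots T_1$. Define $m\times m$ matrices $F$ and $G$ by
\[
F_{ji}=f_j(v_i)\quad\text{and}\quad G_{ij}=-f_i(v_j)\qquad\text{for } i<j,
\]
all other entries being zero. If $1$ is not an eigenvalue of $T$, then $(1+G)(1+F)^{-1}$ is conjugate over $\QQ$ to the direct sum of $T$ and a unipotent matrix.
\end{lem}

\begin{proof}
Let $a\colon\QQ^m\to V$ send the $i$-th basis vector to $v_i$, and let $b\colon V\to\QQ^m$ have components $f_1,\dots,f_m$. Then $ba=F-G$.

For $x\in V$ set $c_i=f_i(T_{i-1}\cdots T_1x)$. Then $T_i\cdots T_1x=x-\sum_{j\leq i}c_jv_j$, and so
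\[
c_i=f_i(x)-\sum_{j<i}f_i(v_j)c_j.
\]
This says that $(1+F)c=bx$. With $a'=a(1+F)^{-1}$ we obtain
\[
T=1-a'b\quad\text{and}\quad(1+G)(1+F)^{-1}=1-ba'.
\]
By assumption $a'b$ is invertible. Hence $b$ is injective and $\QQ^m=b(V)\oplus\ker a'$. The map $1-ba'$ is the identity on $\ker a'$, and $(1-ba')b=bT$.
\end{proof}

\section{Coxeter transformations with prescribed Jordan blocks}\label{sec:main}

\begin{thm}\label{thm:realisation}
Let $g$ be a square rational matrix whose characteristic polynomial lies in $\ZZ[t]$, is palindromic, and does not vanish at $\pm1$. Then there is a connected positively graded Gorenstein algebra $\Lambda$ such that $\Phi_\Lambda$ is conjugate over $\QQ$ to $g\oplus h$, where $h$ has no eigenvalue in common with $g$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lattice} we may assume that $g\in\mathcal G$. Then $-g\in\mathcal G$, and Lemma \ref{lem:generation} gives a factorisation
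\[
-g=T_{\ell_m,v_m}\cdots T_{\ell_1,v_1}\quad\text{with } v_i\in L_{\geq\ell_i}.
\]
Set $f_i(x)=\omega_{\ell_i}((v_i)_{\ell_i},x_{\ell_i})$, and let $F_\delta$ and $G_\delta$ be the matrices attached to these data in Lemma \ref{lem:product}. Note that $f_i(v_j)=-f_j(v_i)$ if $\ell_i=\ell_j$, and that $f_i(v_j)=0$ if $\ell_i<\ell_j$. Hence for $i<j$ there is an integer $c_{ij}$ such that
\begin{equation}\label{eq:entries}
\bigl((F_\delta)_{ji},(G_\delta)_{ij}\bigr)=
\begin{cases}
(c_{ij},c_{ij})&\text{if }\ell_i=\ell_j,\\
(c_{ij},0)&\text{if }\ell_i<\ell_j,\\
(0,c_{ij})&\text{if }\ell_i>\ell_j.
\end{cases}
\end{equation}

Let $n_{ij}>|c_{ij}|$ be integers with $n_{ij}\equiv c_{ij}\pmod2$, to be specified below. In Setup \ref{setup:triangular} take $R_i=A_{\ell_i}$, and let $M_{ij}$ be the bimodule of Lemma \ref{lem:bimodules} with parameters $(\ell_i,\ell_j,c_{ij},n_{ij})$. The resulting algebra $\Lambda$ is Gorenstein by Proposition \ref{prop:formula}. It is connected because every $R_i$ is connected and every $M_{ij}$ is nonzero. Shifting the grading of $M$ into positive degrees makes $\Lambda$ positively graded.

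Decompose $K(R)\otimes\QQ$ into the span of the $m$ vectors $\delta$ and the span of the $m$ vectors $\sigma$. Comparing Lemma \ref{lem:bimodules} with \eqref{eq:entries}, we find $F=F_\delta\oplus F_\sigma$ and $G=G_\delta\oplus G_\sigma$, where each nonzero entry of $F_\sigma$ or $G_\sigma$ is a fixed multiple of one of the $n_{ij}$. Since $[\nu_R]=1$, Proposition \ref{prop:formula} gives $\Phi_\Lambda=\Phi_\delta\oplus\Phi_\sigma$ with
\[
\Phi_\delta=-(1+G_\delta)(1+F_\delta)^{-1}\quad\text{and}\quad\Phi_\sigma=-(1+G_\sigma)(1+F_\sigma)^{-1}.
\]
By Lemma \ref{lem:product}, the matrix $\Phi_\delta$ is conjugate to the direct sum of $g$ and a matrix with no eigenvalue other than $-1$.

It remains to choose the $n_{ij}$ so that no eigenvalue $\lambda$ of $g$ is an eigenvalue of $\Phi_\sigma$. We have
\[
\det(\lambda-\Phi_\sigma)=\det\bigl(\lambda(1+F_\sigma)+1+G_\sigma\bigr).
\]
The right hand side is a polynomial in the $n_{ij}$ with constant term $(\lambda+1)^m\neq0$. The product of these polynomials over the eigenvalues of $g$ is therefore nonzero. The admissible tuples $(n_{ij})$ form a product of infinite sets, so this product does not vanish on all of them.
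\end{proof}

\begin{cor}\label{cor:jordan}
Let $\lambda$ be an algebraic unit which is not Galois conjugate to $\lambda^{-1}$, and let $\alpha$ and $\beta$ be partitions of the same positive integer. Then there is a connected positively graded Gorenstein algebra $\Lambda$ such that the Jordan blocks of $\Phi_\Lambda$ have sizes $\alpha$ at $\lambda$ and sizes $\beta$ at $\lambda^{-1}$. If $\alpha\neq\beta$, then $\Phi_\Lambda$ is conjugate over $\CC$ neither to $\Phi_\Lambda^{-1}$ nor to $\Phi_{\Lambda^{\mathrm{op}}}$.
\end{cor}

\begin{proof}
Let $p$ and $p^*$ be the minimal polynomials of $\lambda$ and $\lambda^{-1}$. They are distinct, lie in $\ZZ[t]$, and do not vanish at $\pm1$. Let $g$ be multiplication by $t$ on
\[
\bigoplus_i\QQ[t]/(p^{\alpha_i})\ \oplus\ \bigoplus_j\QQ[t]/((p^*)^{\beta_j}).
\]
Its characteristic polynomial is a power of the palindromic polynomial $pp^*$, so Theorem \ref{thm:realisation} provides $\Lambda$. The Jordan blocks of $\Phi_\Lambda^{-1}$ at $\lambda$ have sizes $\beta$, and hence $\Phi_\Lambda^{-1}$ is not conjugate to $\Phi_\Lambda$ if $\alpha\neq\beta$. Finally, $\RHom_\Lambda(-,\Lambda)$ is a duality between $\per\Lambda$ and $\per\Lambda^{\mathrm{op}}$. A duality carries a Serre functor to the inverse of a Serre functor, so $\Phi_{\Lambda^{\mathrm{op}}}$ is conjugate to $\Phi_\Lambda^{-1}$.
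\end{proof}

\begin{example}
The golden ratio $\lambda$ has minimal polynomial $t^2-t-1$, while $\lambda^{-1}$ has minimal polynomial $t^2+t-1$. Taking $\alpha=(2)$ and $\beta=(1,1)$, we obtain a Gorenstein algebra for which the eigenspace of $\Phi_\Lambda$ at $\lambda$ is a line and the eigenspace at $\lambda^{-1}$ is a plane.
\end{example}

\section{Two examples of rank three}\label{sec:examples}

\subsection{Conjugacy over the integers}
For an algebra of finite global dimension, $\Phi_\Lambda$ is conjugate to its inverse over $\QQ$. Over $\ZZ$ we can use the known phenomenon that a matrix in $\GL_2(\ZZ)$ need not be conjugate to its inverse, see \cite{BR97}.

\begin{prop}\label{prop:hereditary}
Let $\Lambda$ be the path algebra of the quiver with one arrow $1\to2$, three arrows $2\to3$ and four arrows $1\to3$. Then $\Phi_\Lambda$ and $\Phi_\Lambda^{-1}$ are not conjugate in $\GL_3(\ZZ)$.
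\end{prop}

\begin{proof}
In the basis of simple modules, the Euler form and the Coxeter transformation have matrices
\[
E=\begin{bmatrix}1&-1&-4\\0&1&-3\\0&0&1\end{bmatrix},\qquad
\Phi_\Lambda=-E^{-1}E^T=\begin{bmatrix}28&20&-7\\13&8&-3\\4&3&-1\end{bmatrix}.
\]
The vector $z=(3,-4,1)^T$ satisfies $\Phi_\Lambda z=-z$. On $\ZZ^3/\ZZ z$, with the images of the first two standard vectors as a basis, $\Phi_\Lambda$ acts by
\[
N=\begin{bmatrix}16&11\\29&20\end{bmatrix}=VUV^4U^2V,\quad\text{where }
U=\begin{bmatrix}1&1\\0&1\end{bmatrix},\ V=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\]
As $-1$ is not an eigenvalue of $N$, we have $\ZZ z=\ker(\Phi_\Lambda+1)=\ker(\Phi_\Lambda^{-1}+1)$.

Assume that $\Phi_\Lambda$ is conjugate to $\Phi_\Lambda^{-1}$ over $\ZZ$. The conjugating matrix preserves $\ZZ z$, so $N$ is conjugate to $N^{-1}$ in $\GL_2(\ZZ)$. Since $\det N=1$, the matrix $N^{-1}$ is conjugate to $N^T$ in $\GL_2(\ZZ)$. Hence $UV^4U^2V^2$ is conjugate to its transpose $U^2V^2U^4V$. The attracting fixed points of the corresponding M\"obius transformations then lie in the same $\GL_2(\ZZ)$-orbit. These points are the purely periodic continued fractions with periods $(1,4,2,2)$ and $(2,2,4,1)$. By Serret's theorem \cite[Theorem 175]{HW79}, two irrational numbers lie in the same orbit only if their continued fractions have a common tail. The two periods are not cyclic permutations of each other, which is a contradiction.
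\end{proof}

\subsection{A triangulated category with asymmetric spectrum}\label{subsec:category}
Our last example realises a non-symmetrizable Cartan matrix. For Coxeter transformations of such matrices see \cite{Col89}. In Setup \ref{setup:triangular} let $m=3$ and $R_1=R_2=R_3=\K[[u]]$. Let $M_{12}$ and $M_{23}$ be the regular bimodule. Let $M_{13}$ be $\K[[u]]$, with $u$ acting as $u^2$ on the left and as $u$ on the right. It is free of rank $2$ on the left and of rank $1$ on the right. Let $\mathcal D$ be the full subcategory of the derived category of $\Lambda$ consisting of the complexes with finite-dimensional total cohomology.

\begin{prop}\label{prop:category}
The category $\mathcal D$ is Hom-finite and has a Serre functor. Its Grothendieck group is $\ZZ^3$ and its Coxeter polynomial is $t^3+t-1$. The spectral radii of $\Phi_{\mathcal D}$ and $\Phi_{\mathcal D}^{-1}$ are different.
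\end{prop}

\begin{proof}
Since $\Lambda/\rad\Lambda=\K^3$, the three simple modules $S_1,S_2,S_3$ generate $\mathcal D$ as a triangulated category, and their classes form a basis of its Grothendieck group. The functors $-\otimes_RM$ and $\Hom_R(M,-)$ are exact and preserve finite-dimensional $R$-modules. On this basis they act by
\[
F=\begin{bmatrix}0&0&0\\1&0&0\\2&1&0\end{bmatrix}\quad\text{and}\quad
G=\begin{bmatrix}0&1&1\\0&0&1\\0&0&0\end{bmatrix}.
\]
By \eqref{eq:P} and \eqref{eq:I}, the modules $P(S_i)$ also generate $\mathcal D$, and so do the modules $I(S_i)$.

Applying the exact functor $P$ to the resolution $R_i\xrightarrow{u}R_i$ of $S_i$ shows that $P(S_i)$ is perfect. Hence every object of $\mathcal D$ is perfect, and $\mathcal D$ is Hom-finite. Using $\RHom_R(S_i,R)\simeq(DS_i)[-1]$ we compute
\[
\nu_\Lambda P(S_i)\simeq D\bigl(\Lambda\otimes_R\RHom_R(S_i,R)\bigr)\simeq I(S_i)[1].
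\]
So $\nu_\Lambda$ preserves $\mathcal D$. By \eqref{eq:serre} it is a right Serre functor of $\mathcal D$, and thus fully faithful \cite[Section I.1]{RV02}. Its essential image is a triangulated subcategory containing the $I(S_i)$, so it is an equivalence.

The last formula gives $\Phi_{\mathcal D}(1+F)=1+G$. Hence the Coxeter polynomial is
\[
\det\bigl(t(1+F)-(1+G)\bigr)=\det\begin{bmatrix}t-1&-1&-1\\t&t-1&-1\\2t&t&t-1\end{bmatrix}=t^3+t-1.
\]
This polynomial has one real root $\theta$, with $0<\theta<1$, and two non-real roots of absolute value $\theta^{-1/2}$. The spectral radii of $\Phi_{\mathcal D}$ and $\Phi_{\mathcal D}^{-1}$ are therefore $\theta^{-1/2}$ and $\theta^{-1}$.
\end{proof}

\end{document}
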